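# Stable continuous time crystals of interacting atoms in a cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study continuous time crystals formed by a Bose–Einstein condensate with contact interactions in a lossy cavity. Such states have been argued to be generically metastable, because collisions turn the oscillation into exponentially growing pairs of excitations. We show that this conclusion depends on the cavity geometry. First, we obtain the cubic coefficients of the transition without truncating in momentum, and the leading pair-creation rates in closed form for every interaction strength. These rates confirm that the time crystal of a linear cavity is metastable. They also show that the channel which stays open at low frequency needs two counter-propagating density waves. Second, we prove that the same mechanism in a ring cavity produces a single running wave that can have no growing mode at any wave number. Near onset this happens for $\omega_c^2<\min(1,\tfrac14+2U)$, with the frequency $\omega_c$ and interaction $U$ in recoil units, and the boundary is sharp. Repulsive collisions can therefore stabilize a time crystal in the thermodynamic limit.

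*Introduction.—* Time crystals were first imagined as a lump of matter circulating forever on a ring [1]. Equilibrium forbids such motion [2], but pumped and lossy systems can oscillate spontaneously. Condensates in optical cavities are a leading example [3–5].

Whether these oscillations survive collisions was examined by Johansen, Lang and Piazza [6], for a condensate coupled to two modes of opposite detuning [7]. They found that collisions can change the order of the bifurcation. They also identified two pair-creation channels, whose rates scale as $U\sqrt\eta$ and $U\eta$ at a relative distance $\eta$ from threshold. Since the second channel cannot be closed, they concluded that the time crystal is always metastable, and argued that this is generic when the cavity linewidth is comparable to the recoil energy. More recent studies use few-mode models [8,9], or keep all momentum harmonics but omit collisions [10].

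Here we compute both rates exactly at leading order, and use the result to construct an interacting time crystal that has neither instability. It requires no damping of the atoms and no fast cavity.

Several ingredients are known. Ring cavities support density waves with a free position [11] and externally directed moving ones [12]. The stability of a condensate in an *imposed* moving lattice was studied in Refs. [13,14], and a subsonic condition for a different rotating time crystal appears in Ref. [15]. Parametric instabilities of driven condensates are treated in Refs. [16,17]. Our lattice is self-generated and is sustained by a mode that amplifies atomic motion. We must therefore show that a running wave is selected, and that the cavity amplifies none of the infinitely many undamped atomic modes.

*Model.—* We use the mean-field equations of Ref. [6], with the recoil energy and momentum set to one:

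$$i\partial_t\psi=(-\partial_x^2+U|\psi|^2+V)\psi,\qquad V=\sqrt2\,\tilde\eta\sum_{j,f}\mathrm{Re}(\phi_{jf})\,f(x),\tag{1}$$

$$i\partial_t\phi_{jf}=(\Delta_j-i\kappa)\phi_{jf}+\frac{\tilde\eta}{\sqrt2}\langle f|\psi|^2\rangle .\tag{2}$$

Brackets denote spatial averages. The density $n=|\psi|^2$ has mean one, and the phase has no winding. The detunings are $\Delta_{1,2}=\delta/2\mp\Delta$ with $0<\delta<2\Delta$, and $U,\kappa>0$.

The *linear cavity* of Ref. [6] has the single mode function $f=\cos x$. In the *ring cavity* both resonances are doubly degenerate, with $f\in\{\cos x,\sin x\}$. Nothing else is changed, and neither direction of motion is preferred.

For time dependence $e^{-izt}$, the coefficient of $f$ in $V$ is $-\tilde\eta^2\chi(z)\langle fn\rangle$, where

$$\chi(z)=\sum_{j=1,2}\frac{\Delta_j}{(\kappa-iz)^2+\Delta_j^2}.\tag{3}$$

The Bogoliubov frequencies are $\omega_k=|k|\sqrt{k^2+2U}$, and $\omega_a=\omega_1$. The oscillating instability occurs at the positive zero $\omega_c$ of $\mathrm{Im}\,\chi$, which depends only on the cavity [6]. We assume $0<\omega_c<\omega_a$ throughout, and write

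$$w=\omega_c^2,\qquad D=\omega_a^2-w,\qquad \eta_c^2=D/\chi(\omega_c),\qquad \eta=\tilde\eta/\eta_c-1 .$$

*Nature of the time crystal.—* Near onset the density contains two running waves,

$$n\simeq1+\mathrm{Re}\big[(a_+e^{ix}+a_-e^{-ix})e^{-i\omega_ct}\big].$$

The linear cavity forces $a_+=a_-$, while in the ring they are independent. They obey the normal form of a Hopf bifurcation with translation and reflection symmetry [18],

$$\dot a_\pm=\Lambda\big(2\eta D-g_s|a_\pm|^2-g_x|a_\mp|^2\big)a_\pm,\qquad \mathrm{Re}\,\Lambda>0 .\tag{4}$$

We find (see supplementary)

$$g_s=\frac{(1-w)(8U+7+5w)}{8(4+2U-w)},\qquad g_x=\frac{8U+7-6w-w^2}{8(U+2)} .\tag{5}$$

In the linear cavity $|a_\pm|^2=2\eta D/(g_s+g_x)$. The sum $g_s+g_x$ has the sign of

$$P(w)=w^3-(7U+8)w^2-(8U^2+38U+35)w+3(U+2)(8U+7).\tag{6}$$

This cubic has exactly one zero $w_0$ in $(0,\omega_a^2)$, and $1<w_0<3$. The bifurcation is supercritical below $w_0$ and subcritical above it.

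Equation (6) corrects the boundary of Ref. [6], which was computed with the momenta $0,\pm1$ only. The components at $\pm2$ are driven at second order and feed back at third. Both calculations give $w_0\simeq1+U/2$ for small $U$. However, the subcritical window does not close at $U=\sqrt2$, as found there. It exists for every $U>0$, and no interaction strength makes the onset supercritical for $\omega_c\ge\sqrt3$.

In the ring cavity the two waves compete, and

$$g_x-g_s=\frac{(1-w)^2(14+w)+U(23-2w+3w^2)+8U^2(1+w)}{8(U+2)(4+2U-w)}>0\tag{7}$$

for all parameters. When $\omega_c<1$, so that $g_s>0$, one wave therefore suppresses the other. The stable solution of Eq. (4) has $|a_+|^2=2\eta D/g_s$ and $a_-=0$, or is the mirror image of this. Its direction and temporal phase are chosen spontaneously.

*Energy redistribution and its suppression.—* In the asymmetric channel, one running wave creates a pair with momenta $q$ and $1-q$, where $\omega_q+\omega_{1-q}=\omega_c$. By convexity this channel is open only above

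$$\omega_*=2\omega_{1/2}=\sqrt{\tfrac14+2U},$$

the threshold known for imposed lattices [13,14]. Let $\sigma=q(1-q)$ and $R=\sqrt{(q^2+2U)((1-q)^2+2U)}$. The leading growth rate of the pair amplitude is

$$\Gamma_{\rm as}=\frac{|a_\pm|}{2}\sqrt{\frac{\sigma}{R}}\,(R+U-\sigma).\tag{8}$$

It is positive, because $R\ge\sigma+2U$.

In the symmetric channel a pair $\pm k$ with $\omega_k=\omega_c$ is created. This has a solution $0<k<1$ at every frequency. The leading rate is

$$\Gamma_{\rm sy}=|a_+a_-|\;\frac{Uk^2(1+k^2+U)(1+k^2+2U)}{\omega_c\,[(1-k^2)^2+4U(1+k^2+U)]}.\tag{9}$$

We exclude the two frequencies with $\omega_{1-k}=2\omega_c$ or $\omega_{2-k}=3\omega_c$, where a further mode is resonant.

Equations (8) and (9) extend the scaling laws of Ref. [6] to all $U$ and supply their prefactors. The fraction in Eq. (9) has no zero, so this channel cannot be tuned away in a linear cavity. The factor $|a_+a_-|$, however, vanishes for a running wave. A pair with zero total momentum must take one quantum from each direction.

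This argument concerns only the leading order. The following statements about the full Eqs. (1) and (2) in the ring cavity are our main result, and are proved in the supplementary.

1. A branch of exact running waves $n=n_0(x-\omega_ct)$ bifurcates at $\eta=0$. It is supercritical for $\omega_c<1$. Every uniformly moving superradiant wave with $n_0>0$ has speed exactly $\omega_c$, whatever its amplitude and whatever $U$.

2. If
$$\omega_c^2<\min\big(1,\tfrac14+2U\big),\tag{10}$$
there is an $\eta_0>0$, independent of the system size, such that for $0<\eta<\eta_0$ the wave has no exponentially growing mode. This covers all wave numbers and includes the cavity fluctuations.

3. If the inequality (10) is strictly reversed, all sufficiently small running waves are unstable in the infinite system.

4. If also $\omega_c^2<2U$, the waves of statement 2 are nonlinearly stable in the infinite system against small localized perturbations, for all times.

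For example, the cavity parameters $\Delta=0.6$, $\delta=0.2$, $\kappa=0.4$ of Ref. [6] give $\omega_c=0.586$. The running wave is then unstable for weak interactions and becomes stable at $U\simeq0.047$. Statement 4 applies above $U\simeq0.172$.

The protection degrades continuously if the ring symmetry is imperfect. Let the cosine and sine modes have couplings $\tilde\eta(1\pm\epsilon)$, with $|\epsilon|\ll\eta$. This adds $2\Lambda\epsilon Da_\mp$ to Eq. (4). For real stationary amplitudes, multiply each equation by the opposite amplitude and subtract. This gives

$$|a_+a_-|=\frac{2|\epsilon|D}{g_x-g_s}.$$

The rate (9) is then of order $|\epsilon|$ instead of $\eta$.

*Conclusions.—* Collisional metastability is not a general property of cavity time crystals with a recoil-scale linewidth. Near onset and for $\omega_c<\omega_*$, it is caused by the standing-wave character of the pattern. A ring cavity removes it throughout the region (10), which grows with the repulsion until $U=3/8$.

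These results hold within mean-field theory, as do those of Ref. [6]. The running wave needs an infinite or annular cloud. Traps and the quantum noise at finite atom number are not covered, and we have not estimated $\eta_0$. The standing-wave rates are the leading terms of the onset expansion, whose convergence we do not address. Statements 1–4 do not rely on that convergence.

## Supplementary Material

Below, $\omega$ stands for $\omega_c$, and $\theta$ is the phase of $\psi$.

### Amplitude equation coefficients

#### The critical mode

In the uniform state, the modes with $|k|\ne1$ oscillate at $\omega_k$. The polaritons at $|k|=1$ are the six zeros of

$$F(z)=\omega_a^2-z^2-\tilde\eta^2\chi(z).$$

Let $\Pi=\Delta^2-\delta^2/4$ and $X=(\kappa-iz)^2-\Pi$. Equation (3) becomes

$$\delta/\chi=X+4\Delta^2+4\Delta^2\Pi/X .$$

For real $z$ we have $\mathrm{Im}X=-2\kappa z$ and $|X|^2=z^4+2z^2(\kappa^2+\Pi)+(\kappa^2-\Pi)^2$. Hence $\mathrm{Im}\,\chi$ has the sign of $z(|X|^2-4\Delta^2\Pi)$, that is,

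$$\mathrm{sgn}\,\mathrm{Im}\,\chi(z)=\mathrm{sgn}\,[z(z^2-\omega^2)],\qquad \omega^2=2\sqrt{\Pi(\Delta^2+\kappa^2)}-\kappa^2-\Pi .\tag{S1}$$

The zero at $\omega$ is simple. There $\delta/\chi=4\Delta^2+2\,\mathrm{Re}X$, which lies in $(0,\,4\Delta^2+4\Delta\sqrt\Pi\,]$. At $z=0$, either $\chi\le0$ or $\delta/\chi\ge4\Delta^2+4\Delta\sqrt\Pi$. Thus $\chi(\omega)>0$ and $\chi(0)\le\chi(\omega)$, so $F(0)>0$ for $\tilde\eta\le\eta_c$.

For small $\tilde\eta>0$ all zeros of $F$ lie in the lower half-plane, since $\mathrm{Im}\,\chi(\omega_a)>0$. A real zero requires $\mathrm{Im}\,\chi=0$, so none appears before $\eta_c$. At $\eta_c$ the only zeros with $\mathrm{Im}\,z\ge0$ are therefore $\pm\omega$.

Expanding $F(\omega+i\partial_t)$ gives the linear part of Eq. (4), with $\Lambda^{-1}=iF'(\omega)$. In particular $\mathrm{Re}\,\Lambda^{-1}=\eta_c^2\,\mathrm{Im}\,\chi'(\omega)>0$.

The means of $n$ and $\partial_x\theta$ are conserved, so $k=0$ is not dynamical. Products of up to three critical waves drive the additional components

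$$(|k|,\text{frequency})=(2,0),\ (2,2\omega),\ (1,3\omega),\ (3,\omega),\ (3,3\omega).$$

None is resonant, since $\omega_k>|k|\omega$ for $|k|\ge1$ and $F(3\omega)\neq0$. Eliminating them gives a four-dimensional surface that is invariant up to errors of fourth order in $a_\pm$, counting $\eta$ as second order. Translations in space and time, together with reflection, force the flow on it to have the form (4). The standing and running solutions then determine $g_s+g_x$ and $g_s$.

#### Computing $g_s$ and $g_x$

We label fluid elements by their mass coordinate $y$, so that $x=y+u(y,t)$ and $n=1/(1+u_y)$. Equation (1) follows from

$$L=\Big\langle \frac{u_t^2}{2}-\frac{U}{1+u_y}-\frac{u_{yy}^2}{2(1+u_y)^4}-2V(y+u,t)\Big\rangle_y .\tag{S2}$$

The cubic and quartic terms of the internal energy in Eq. (S2) are

$$-Uu_y^3-2u_yu_{yy}^2+Uu_y^4+5u_y^2u_{yy}^2 .\tag{S3}$$

For $V=v\cos x$ and $u=A\sin y+B\sin2y$, averaging gives

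$$2L=\tfrac12\big(\dot A^2+\dot B^2-\omega_a^2A^2-\omega_2^2B^2\big)+3(U+2)A^2B-\tfrac14(3U+5)A^4-4v\Theta,$$

$$\Theta=\langle n\cos x\rangle=-\tfrac12A-\tfrac14AB+\tfrac1{16}A^3 .$$

At frequency $\omega$ the cavity imposes $v=-D(1+2\eta)\Theta$, so $v=DA/2$ at leading order. We insert this after varying $L$. With

$$S=3(U+2)+\tfrac D2=\tfrac12(8U+13-w),\qquad T=3U+5+\tfrac D2=\tfrac12(8U+11-w),$$

the equations of motion are

$$\ddot A+wA=2\eta DA+2SAB-TA^3,\qquad \ddot B+\omega_2^2B=SA^2 .\tag{S4}$$

The first holds for the fundamental harmonic. Note that $\omega_2^2=8(U+2)$ and $\omega_2^2-4w=4(3+D)$.

For a standing wave, $A=2|a_\pm|\cos\omega t$. Solving for the static and $2\omega$ parts of $B$ gives

$$g_s+g_x=3T-\frac{S^2}{2(U+2)}-\frac{S^2}{2(3+D)} .$$

For a running wave, take $u=ct+A\sin\varphi+B\sin2\varphi$ with $\varphi=y-\Omega t$ and $\Omega+c=\omega$. Zero winding means $\langle u_t(1+u_y)\rangle_y=0$, which gives the drift $c=\Omega A^2/2$. Equations (S4) apply with $\ddot A\to-\Omega^2A$ and $\ddot B\to-4\Omega^2B$, where $\Omega^2\simeq w(1-A^2)$. Hence

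$$g_s=w+T-\frac{S^2}{2(3+D)},\qquad g_x=2T-w-\frac{S^2}{2(U+2)} .$$

These expressions simplify to Eq. (5). Their difference is Eq. (7), and their sum is $P/[8(U+2)(4+2U-w)]$.

Finally,

$$P(0)>0,\qquad P(1)=8U(2U+3),\qquad P(3)=-108(U+1),\qquad P(\omega_a^2)=-36U(U+1)(U+2).$$

The monic cubic $P$ therefore has one negative zero, one above $\max(3,\omega_a^2)$, and one between $1$ and $\min(3,\omega_a^2)$.

### Pair-creation rates

Perturb the standing wave by $u\to u+\zeta$ with non-integer wave numbers. Such perturbations do not drive the cavity at linear order. From Eqs. (S2) and (S3), the potential energy of $\zeta$ at first order in $A$ is

$$-A\big\langle\cos y\,[(3U+2)\zeta_y^2+2\zeta_{yy}^2+\tfrac D2\zeta^2]\big\rangle_y .$$

The translation-invariant part at second order is

$$A^2\big\langle(3U+\tfrac52)\zeta_y^2+\tfrac52\zeta_{yy}^2+\tfrac D4\zeta^2\big\rangle_y .$$

The remaining second-order terms couple $k$ to $k\pm2$ and do not affect the leading rates. Thus

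$$\ddot\zeta_k+(\omega_k^2+A^2h_k)\zeta_k=A\sum_\pm m_{k,k\pm1}\zeta_{k\pm1},$$

$$m_{k,k'}=(3U+2)kk'+2k^2k'^2+\tfrac D2,\qquad h_k=(6U+5)k^2+5k^4+\tfrac D2 .$$

#### Asymmetric channel

Each running component of the background couples $\zeta_q\propto e^{-i\omega_qt}$ to $\zeta_{q-1}\propto e^{i\omega_{1-q}t}$, or the mirror image of this pair, with strength $|a_\pm|m_{q,q-1}$. No third mode is resonant at first order, because $\omega_{k+1}-\omega_k\ge\omega_a>\omega$ for $k\ge0$. The two-mode problem gives

$$\Gamma_{\rm as}=\frac{|a_\pm|\,|m_{q,q-1}|}{2\sqrt{\omega_q\omega_{1-q}}}.$$

Here $\omega_q\omega_{1-q}=\sigma R$. Squaring the resonance condition gives $D/2=2\sigma(1+U)-\sigma^2-\sigma R$. Hence $m_{q,q-1}=-\sigma(R+U-\sigma)$, which is Eq. (8). The bound $R\ge\sigma+2U$ is the Cauchy–Schwarz inequality.

#### Symmetric channel

Put $\zeta_k=\alpha e^{-i\omega t}+\beta e^{i\omega t}$ with slowly varying $\alpha,\beta$, and eliminate $\zeta_{k\pm1}$. Only their static parts connect $\alpha$ with $\beta$. Real frequency shifts merely displace the resonant $k$, and at resonance

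$$-2i\omega\dot\alpha=|a_+a_-|M\beta,\qquad 2i\omega\dot\beta=|a_+a_-|M\alpha,\qquad M=\sum_\pm\frac{m_{k,k\pm1}^2}{\omega_{k\pm1}^2}-h_k .$$

Momentum and frequency conservation make this coupling proportional to $a_+a_-$ for unequal amplitudes too, so the standing wave fixes its coefficient.

Let $Z=1+k^2+2U$ and $E_\pm=Z\pm2k$. On resonance $D=(1-k^2)Z$, and

$$m_{k,k\pm1}=\tfrac12(1\pm k)\big[(1\pm2k)E_\pm\mp k(1-k^2)\big],\qquad \omega_{k\pm1}^2=(1\pm k)^2E_\pm .$$

Substitution gives

$$M=\frac{k^2Z}{2}\Big[\frac{(1-k^2)^2}{E_+E_-}-1\Big],\qquad E_+E_-=(1-k^2)^2+4U(1+k^2+U).$$

The rate $|a_+a_-||M|/2\omega$ is Eq. (9).

### Stability of the running wave

#### Existence

In the frame $\xi=x-\omega t$, with $s=\partial_\xi\theta$, Eq. (1) reads

$$\partial_tn=-\partial_\xi\frac{\delta E}{\delta s},\qquad \partial_ts=-\partial_\xi\frac{\delta E}{\delta n},\qquad E=\int\Big[ns^2-\omega ns+\frac{n_\xi^2}{4n}+\frac U2n^2+Vn\Big]d\xi .$$

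A stationary state has constant current $J=n_0(2s_0-\omega)$. The condition $\langle s_0\rangle=0$ gives $J=-\omega/\langle1/n_0\rangle$. For $V=v\cos\xi$, the density satisfies

$$-\frac{(\sqrt{n_0})''}{\sqrt{n_0}}+\frac{J^2}{4n_0^2}+Un_0+v\cos\xi=\text{const}.\tag{S5}$$

On even, $2\pi$-periodic functions of zero mean, the linearization at $n_0=1$ has eigenvalues $(k^2+2U-w)/2\ge D/2>0$. The implicit function theorem gives a smooth solution, analytic in small $v$, with $\langle n_0\cos\xi\rangle=-v/D+O(v^3)$.

Since $\chi(\omega)$ is real, the cavity equations reduce to the real condition $v=-\tilde\eta^2\chi(\omega)\langle n_0\cos\xi\rangle$. This determines $\tilde\eta$ as a function of $v$. With $a=|a_+|$, its expansion is $2\eta D=g_sa^2+O(a^4)$.

Now consider a wave of any amplitude and any velocity $c\ne0$. Differentiate its Bernoulli equation (S5), multiply by $n_0$ and average. This gives

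$$0=\langle n_0\partial_\xi V\rangle=\tilde\eta^2\,\mathrm{Im}\,\chi(c)\,|\langle n_0e^{-i\xi}\rangle|^2 .$$

By Eq. (S1), $c=\pm\omega$. This proves statement 1.

#### The fluctuation energy

Write $n=n_0+\rho$, $s=s_0+p$ and $Y=(\rho,p)$. At fixed $V$, subtracting from $E$ its constant and linear terms leaves exactly

$$\mathcal E=\int\Big[(n_0+\rho)p^2+\frac J{n_0}\rho p+\frac U2\rho^2+\frac{n_0^2\,[\partial_\xi(\rho/n_0)]^2}{4(n_0+\rho)}\Big]d\xi .\tag{S6}$$

Let $H$ be the quadratic part, taken per unit length as a Hermitian form on complex Bloch waves with $k\in q+\mathbb Z$. Define

$$\|Y\|^2=\sum_k\Big(|p_k|^2+\frac{k^2+2U}{4}|\rho_k|^2\Big).$$

Since $U>0$, this norm controls $p$, $\rho$ and $\rho_\xi$. Therefore

$$H=\|Y\|^2-\omega\sum_k\mathrm{Re}(\bar\rho_kp_k)+O(a)\|Y\|^2,\tag{S7}$$

uniformly in $q$.

The linearized equations are $\partial_t\rho=-\partial_\xi H_p$ and $\partial_tp=-\partial_\xi(H_\rho+V')$. Here subscripts on $H$ denote variational derivatives, and $V'$ is the fluctuation of the cavity potential. They imply

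$$\dot H=-\mathrm{Re}\langle V'\,\partial_t\bar\rho\rangle .\tag{S8}$$

We now assume Eq. (10) and treat the two kinds of Bloch sector in turn.

#### Non-integer wave numbers

Here $V'=0$, so $H$ is conserved. The Krein form $K=\sum_k\mathrm{Re}(\bar\rho_kp_k)/k$ is also conserved, because the linearized equations give $\dot K=\mathrm{Re}(2iH)=0$. The energy $H$ need not be positive, but a combination of $H$ and $K$ is.

By complex conjugation it suffices to take $0<q\le\frac12$. Set $\lambda=\omega/\omega_*<1$ and $\nu_q=\lambda\omega_q-\omega q$. We claim that

$$|\nu_q+\omega k|\le\lambda\omega_k\qquad\text{for all }k=q+l,\ l\in\mathbb Z.\tag{S9}$$

This is equivalent to $|\omega_q+l\omega_*|\le\omega_{q+l}$.

- For $l\ge0$, superadditivity gives $\omega_{q+l}\ge\omega_q+l\omega_a\geq\omega_q+l\omega_*$.
- For $l=-r<0$, monotonicity gives $\omega_q-r\omega_*\le\omega_{r-q}$. Convexity gives the other side, $\omega_q+\omega_{r-q}\ge2\omega_{r/2}\ge r\omega_*$.

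By Eq. (S9), the cross term $(\omega+\nu_q/k)\,\mathrm{Re}(\bar\rho_kp_k)$ is at most $\lambda$ times the $k$th term of $\|Y\|^2$ in modulus. Hence

$$(1-\lambda-Ca)\|Y\|^2\le H-\nu_qK\le(1+\lambda+Ca)\|Y\|^2,$$

with $C$ independent of $q$. For small $a$, all these perturbations stay bounded for all times. The bound is uniform as $q\to0$, so it does not depend on the system size.

#### Integer wave numbers

These modes couple to the cavity. Rotating each cavity doublet with the frame makes the linearization autonomous, with discrete spectrum. Suppose there is a mode $\propto e^{-izt}$ with $z=\nu+i\gamma$ and $\gamma>0$.

Its means vanish, because they are conserved. Equation (S7) then gives $H\ge(1-\omega/\omega_a-Ca)\|Y\|^2$. Also $Y\ne0$, since free cavity fields decay. The cavity responds with

$$V'_{\pm1}=-\tfrac12\tilde\eta^2\chi(z\pm\omega)\rho_{\pm1}.$$

At $a=0$, the blocks $k=\pm1$ have eigenvalues where $F(z\pm\omega)=0$. In the closed upper half-plane these are $z=0$ (twice) and $z=\pm2\omega$. The blocks $|k|\ge2$ have $z=\pm\omega_k-\omega k$. For these, $|z|>2(2-\omega)>2\omega$, because $\omega<1$.

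The dependence on $a$ is analytic and relatively bounded. Isolated eigenvalues therefore move continuously, and compact sets free of spectrum stay free of it [19]. Fix small discs around $0$ and $\pm2\omega$. There are three cases.

*(a) Inside the discs.* There are exactly four eigenvalues. The tangent space of the surface carrying Eq. (4) is invariant under the linearized flow up to $O(a^3)$, so Eq. (4) determines them to that accuracy. One is exactly zero, by translation symmetry. The others have

$$\gamma=-2g_sa^2\,\mathrm{Re}\,\Lambda+O(a^3),\qquad \gamma=-(g_x-g_s)a^2\,\mathrm{Re}\,\Lambda+O(a^3)\quad\text{(twice)}.\tag{S10}$$

These are negative for small $a$, by Eqs. (5) and (7).

*(b) Outside the discs, with $|\nu|\le2\omega$ and $0\le\gamma\le1$.* This compact set contains no eigenvalue at $a=0$, and hence none for small $a$.

*(c) Outside the discs, with $|\nu|\ge2\omega$ or $\gamma\ge1$.* This region contains the infinitely many higher atomic modes, which we treat together. Equation (S8) gives

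$$2\gamma H=\frac{\tilde\eta^2}{2}\sum_\pm\big[\gamma\,\mathrm{Re}\,\chi(z\pm\omega)-\nu\,\mathrm{Im}\,\chi(z\pm\omega)\big]|\rho_{\pm1}|^2 .\tag{S11}$$

In the closed upper half-plane, $\chi$ is bounded and $|\chi'(z)|\le C(1+|z|)^{-3}$. For $|\nu|\ge2\omega$, Eq. (S1) gives $\nu\,\mathrm{Im}\,\chi(\nu\pm\omega)\ge0$. The bracket in Eq. (S11) is then at most $C\gamma$. The same bound is immediate for $|\nu|\le2\omega$ and $\gamma\ge1$.

Outside the discs, $|F(z\pm\omega)|$ is bounded below by a positive multiple of $1+|z|^2$. The $2\times2$ blocks $k=\pm1$ therefore have uniformly bounded inverses. The terms coupling them to other harmonics are $O(a)\|Y\|$, since all derivatives can be moved onto the smooth background and $e^{\mp i\xi}$. Thus $|\rho_{\pm1}|\le Ca\|Y\|$.

Equation (S11) now yields $H\le C'a^2\|Y\|^2$. For small $a$ this contradicts the lower bound on $H$. No growing mode exists, which proves statement 2.

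#### Sharpness

If $\omega>1$, then $g_s<0$. The double eigenvalue at zero is still isolated, because $\omega_k>|k|\omega$. The first rate in Eq. (S10) is then positive.

If $\omega>\omega_*$, choose $q$ with $\omega_q+\omega_{1-q}=\omega$. In that Bloch sector the autonomous linearization has an isolated degenerate eigenvalue at $a=0$. First-order perturbation theory splits it with $\gamma=\pm\Gamma_{\rm as}+o(a)$, and $\Gamma_{\rm as}>0$. This proves statement 3.

#### Finite perturbations

In the infinite system, a perturbation with square-integrable $\rho$, $\rho_\xi$ and $p$ does not change the averages in Eq. (2). The potential therefore remains $v\cos\xi$. The terms subtracted in Eq. (S6) are multiples of the conserved atom number and phase difference, so $\mathcal E$ is conserved by smooth solutions.

Suppose $J^2<2Un_0^3$ everywhere, which means that the flow is locally subsonic. This holds near onset when $\omega^2<2U$. The integrand of Eq. (S6) is then positive definite as long as $\sup|\rho|$ stays below a fixed small value. In that range $\mathcal E$ is bounded above and below by positive multiples of

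$$N=\int(p^2+\rho^2+\rho_\xi^2)\,d\xi .$$

Since $\sup\rho^2\le N$, a perturbation with small $N(0)$ can never leave this range. Hence $N(t)\le CN(0)$ for all $t$, which proves statement 4.
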